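# Anytime-valid inference from classical *p*-values: a finite-sample Robbins–Siegmund inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper shows that a large family of classical exact tests can be monitored continuously, without changing their statistics, at essentially the price paid by the Gaussian $z$-test. The family consists of tests based on a sum and calibrated by its null distribution, by sign flips, by conditional randomization, or by stratified permutations. It contains Fisher's exact test, and Student's $t$-test is covered as well. For these tests, the Robbins–Siegmund distribution bounds the crossing probability of the $p$-values up to a small explicit constant. The bound holds for every starting time and every null distribution, with no moment conditions and no Gaussian approximation. For sums calibrated by their null distribution we find the sharp constant: the Robbins–Siegmund tail is, to first order, exactly the worst case over all distributions and starting times. Two counterexamples mark the limits of the phenomenon. As an application, we show that the stratified permutation test of conditional independence is anytime-valid in finite samples, without Model-X and at a cost that does not depend on the number of strata.

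## 1 Introduction

An exact test produces a $p$-value $p_k$ that is valid at each sample size $k$ separately. An analyst who inspects the data as they accumulate needs nominal levels $\alpha_k$ that work for all $k$ at once:

$$
\underbrace{\forall k,\ \ \mathsf P(p_k\le\alpha)\le\alpha}_{\text{fixed-sample validity}}
\qquad\text{versus}\qquad
\underbrace{\mathsf P(\exists k\ge m:\ p_k\le\alpha_k)\le\alpha}_{\text{anytime validity}}. \tag{1}
$$

A union bound passes from left to right if $\sum_k\alpha_k\le\alpha$. For Gaussian data this is wasteful, since successive $p$-values are strongly dependent (Armitage, McPherson and Rowe, 1969). If $\zeta_k$ is the absolute $z$-statistic, Robbins and Siegmund (1970, Example 3) showed that

$$
\lim_{m\to\infty}\mathsf P\Big(\sup_{k\ge m}\{\zeta_k^2-\log(k/m)\}> x\Big)
=\mathsf P\Big(\sup_{u\ge1}\Big\{\frac{W(u)^2}{u}-\log u\Big\}>x\Big)=1-\Psi(x). \tag{2}
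$$

Here $W$ is a Wiener process and $\Psi$ is the $\chi^2_3$ distribution function. The corresponding levels decay only like $(k\log k)^{-1/2}$.

Waudby-Smith, Kennedy and Ramdas (2023) named $\Psi$ the two-sided *Robbins–Siegmund distribution*. They proved that (2) holds for Studentized means, uniformly over classes with bounded $(2+\delta)$th moments and variances bounded below. Their results support the view that anytime validity should need no assumptions beyond those of fixed-sample validity. The guarantee is a limit in $m$, however, and it is obtained by coupling the data to Gaussians. Subsequent work in this direction is also asymptotic (Chugg et al., 2026; Mathis and Waudby-Smith, 2026).

We show that, for exact tests, this view is correct in finite samples and far outside the reach of the central limit theorem. It suffices to measure the statistic on the scale of its own $p$-value.

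> **Theorem 1.1 (Finite-sample Robbins–Siegmund inequality; brief and informal).** Let the data be i.i.d. Consider an exact test whose statistic is the sum of a fixed function of the observations, and let $\zeta_k$ be the $z$-score having the same two-sided $p$-value. Put $\kappa=1$ for calibration by the null distribution, sign flips or conditional randomization. Put $\kappa=2$ for stratified permutation tests and the $t$-test. Then, under every null distribution,
> $$\forall m\ge1,\ \forall x\ge0,\qquad \mathsf P\big(\exists k\ge m:\ \zeta_k^2-\kappa\log(k/m)\ge x\big)\le4\,[1-\Psi(x)].$$
> For calibration by the null distribution, taking the supremum over all distributions gives
> $$\lim_{x\to\infty}\ \sup_{\mathsf P}\ \sup_{m\ge1}\ \frac{\mathsf P\big(\exists k\ge m:\ \zeta_k^2-\log(k/m)\ge x\big)}{1-\Psi(x)}=1 .$$

Existing nonasymptotic methods proceed differently. The supermartingale approach (Howard et al., 2021) replaces the exact tail probability by an exponential bound. Stochastic curtailment and its descendants (Lan, Simon and Halperin, 1982; Koning and van Meer, 2026; Holmes and Walker, 2026) monitor the predicted outcome of a test at a planned final sample size. Exact group-sequential permutation tests (Mehta et al., 1994) compute a joint distribution over finitely many looks. The permutation $p$-values of Fischer and Ramdas (2024) are anytime-valid in the number of resamples, for a fixed data set. Theorem 1.1 concerns the ordinary $p$-values themselves, over an infinite horizon. In dispensing with moments, it is in the spirit of universal laws of the iterated logarithm (Klass, 1976).

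**Remark 1.2 (On scope).** We start from a test that is valid in finite samples. No nontrivial such test exists for an unrestricted mean (Bahadur and Savage, 1956), so our results do not replace the asymptotic theory for that problem.

### 1.1 Paper outline

- Section 2 defines the tests and develops three tools: a reflected reverse martingale, an entropy bound for its increments, and a potential function.
- Section 3 states the maximal inequality, its Robbins–Siegmund form, the sharpness results, and two counterexamples.
- Section 4 treats conditional independence testing.

Proofs are in the appendices.

### 1.2 Notation

We write $\Phi$ and $\phi$ for the standard Gaussian distribution function and density. The density of $\Psi$ is $\psi(x)=\sqrt x\,\phi(\sqrt x)$ for $x\ge0$. Euler's constant is $\gamma$, so $e^\gamma\approx1.781$. We put

$$h(r)=r\log(1/r),\qquad d(s,r)=s\log(s/r)-s+r,$$

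with $h(0)=d(0,0)=0$. A set $I\subseteq\mathbb R$ is *upper* if $s\in I$ and $s'\ge s$ imply $s'\in I$. All observations and statistics take values in standard Borel spaces.

## 2 Mathematical foundations and preliminaries

### 2.1 Additive conditional tests

Throughout, $\xi_1,\xi_2,\dots$ are i.i.d. under $\mathsf P$.

**Definition 2.1 (Additive conditional test).** Let $T_k=\sum_{i\le k}t(\xi_i)$ for a real measurable function $t$. Let $U_k$ be a symmetric function of $\xi_1,\dots,\xi_k$ such that

$$\sigma(U_k,\xi_k)=\sigma(U_{k-1},\xi_k),\qquad k\ge2. \tag{3}$$

The *$p$-value* is $p_k=G_k(T_k)$, where $G_k(s)=\mathsf P(T_k\ge s\mid U_k)$. Writing $p_k^-$ for the $p$-value based on $-t$, the *two-sided normal score* is

$$\zeta_k=\Phi^{-1}\big(1-\min\{p_k,p_k^-,1/2\}\big).$$

Condition (3) says that an observation can be added to or deleted from $U_k$, as it can for a sum or a multiset. In applications $U_k$ is sufficient for the null hypothesis, so $p_k$ does not depend on which null distribution is true. We need one property of the conditioning.

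**Assumption 1 (Index $\kappa\ge1$).** For each $k\ge2$, almost surely, the conditional law $\mu$ of $(\xi_1,\dots,\xi_k)$ given $U_k$ satisfies

$$\int\prod_{i=1}^k g(x_i)^{1/\kappa}\,d\mu\le\Big(\int g(x_k)\,d\mu\Big)^{k/\kappa}\qquad\text{for all measurable }g\ge0 .$$

The assumption does not involve $t$, and the standard ways of calibrating a test satisfy it automatically.

**Proposition 2.2.** *Condition (3) and Assumption 1 hold in each of the following cases.*

1. *(No conditioning, $\kappa=1$.) $U_k$ is constant.*
2. *(Randomization, $\kappa=1$.) $U_k$ is the multiset $\{v(\xi_i)\}_{i\le k}$ for a measurable map $v$.*
3. *(Stratified permutation, $\kappa=2$.) $\xi=(X,Y,S)$ with $S$ countably valued and $X\perp\!\!\!\perp Y\mid S$, and $U_k$ consists of the multisets $\{(X_i,S_i)\}_{i\le k}$ and $\{(Y_i,S_i)\}_{i\le k}$.*
4. *(Rotation, $\kappa=2$.) $\xi\sim N(0,\sigma^2)$ and $U_k=\sum_{i\le k}\xi_i^2$.*

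Case 1 contains all Neyman–Pearson tests. Case 2 contains sign-flipping tests and the conditional randomization test of Candès et al. (2018) with an additive statistic. Case 3 contains Fisher's exact test, Pitman's two-sample and correlation tests, and the exact Cochran–Mantel–Haenszel test. Case 4 with $t(x)=x$ is the $t$-test.

### 2.2 A reflected reverse martingale and its entropy

Put $\mathcal G_k=\sigma(U_k,\xi_{k+1},\xi_{k+2},\dots)$. By (3), $\mathcal G_{k-1}=\mathcal G_k\vee\sigma(\xi_k)$, so these $\sigma$-algebras grow as $k$ decreases. Call an event *increasing at time $k$* if its indicator is a measurable function of $(T_k,U_k,\xi_{k+1},\dots)$ that is nondecreasing in $T_k$.

**Lemma 2.3 (Reflection).**

1. *The event $\{p_k\le\alpha\}$ is increasing at time $k$, and $\mathsf P(p_k\le\alpha\mid\mathcal G_k)\le\alpha$.*
2. *An event increasing at time $k$ is increasing at every earlier time.*
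3. *If $A$ and $B$ are increasing at time $k$, then so is $A\cup B$, and*
$$\mathsf P(A\cup B\mid\mathcal G_k)=\max\{\mathsf P(A\mid\mathcal G_k),\mathsf P(B\mid\mathcal G_k)\}.$$

Consider the conditional probability, given $\mathcal G_k$, of a rejection at time $k$ or later. Run backwards, it is a martingale that is pushed upwards only when it falls below the nominal level. This is a form of Siegmund's (1976) duality between absorption and reflection. Manole and Ramdas (2023) use reverse martingales for anytime validity in a different way. The next lemma limits the speed of our martingale.

**Lemma 2.4 (Entropy of one step).** *Under Assumption 1, let $B$ be increasing at time $k\ge2$. Put $R=\mathsf P(B\mid\mathcal G_k)$ and $R'=\mathsf P(B\mid\mathcal G_{k-1})$. Then*

$$\mathbb E[d(R',R)\mid\mathcal G_k]=h(R)-\mathbb E[h(R')\mid\mathcal G_k]\le\frac\kappa k\,h(R).$$

This is the usual passage from a Hölder-type inequality to subadditivity of entropy (Carlen, Lieb and Loss, 2004), applied to a symmetric event. Related stability properties of sums appear in Kamath and Nair (2015) and Keller and Klein (2019).

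### 2.3 A potential function

We convert entropy into probability with a special function, as in Burkholder's method for martingale inequalities.

**Lemma 2.5.** *There are continuously differentiable functions $V_\alpha:[0,\infty)\to\mathbb R$, indexed by $\alpha>0$, with the following properties.*

1. *$V_\alpha(r)\ge r$ for all $r$, and $V_\alpha=e^\gamma\alpha$ on $[0,\alpha]$.*
2. *$V_{\alpha'}\le V_\alpha+e^\gamma(\alpha'-\alpha)$ whenever $\alpha'\ge\alpha$.*
3. *For $r>0$ and $s\ge0$,*
$$V_\alpha(s)\le V_\alpha(r)+V_\alpha'(r)(s-r)+e^\gamma\min\{1,\alpha/r\}\,d(s,r).$$

## 3 Finite-sample anytime-valid inference

### 3.1 A maximal inequality for *p*-values

**Theorem 3.1 (Maximal inequality).** *Consider an additive conditional test satisfying Assumption 1. Let $1\le m\le M\le\infty$ with $m$ finite, and let $(\alpha_k)$ be nonincreasing in $(0,1/e]$. Then*

$$\mathsf P(\exists k\in[m,M]:\ p_k\le\alpha_k)\le e^\gamma\Big(\alpha_m+\kappa\sum_{k=m+1}^M\frac{\alpha_k\log(1/\alpha_k)}{k}\Big).$$

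*Proof sketch.* Evaluate $V_{\alpha_k}$ along the reflected reverse martingale. Reflection is free, because it occurs where the potential is constant. By Lemmas 2.4 and 2.5, the $k$th martingale step costs at most $e^\gamma\kappa h(\alpha_k)/k$. Appendix A.3 gives the details. ∎

The $k$th look thus costs order $\alpha_k\log(1/\alpha_k)/k$, where the union bound charges $\alpha_k$. For instance, testing at a constant level $\alpha$ after every observation from $m$ to $M$ has type-I error at most

$$e^\gamma\alpha\,[1+\kappa\log(1/\alpha)\log(M/m)].$$

The iterated-logarithm schedule $\alpha_k=\alpha/\log^2(ek/m)$ has error at most $e^\gamma\alpha[1+2\kappa+\kappa\log(1/\alpha)]$ over an infinite horizon.

The theorem also applies to any upper bound on $p_k$. In particular, every fixed-sample tail inequality $\mathsf P(T_k\ge s)\le b_k(s)$ for i.i.d. sums becomes time-uniform, since $b_k(T_k)\ge p_k$ in Case 1.

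### 3.2 Anytime *p*-values and confidence sequences

**Theorem 3.2 (Finite-sample Robbins–Siegmund inequality).** *Consider an additive conditional test satisfying Assumption 1, and let $0<\beta\le\kappa$. For all $m\ge1$ and $x\ge1$,*

$$\mathsf P\big(\exists k\ge m:\ \zeta_k^2-\beta\log(k/m)\ge x\big)\le\frac\kappa\beta\,e^\gamma\Big(1+\frac{\log(2\pi ex)}{x}\Big)[1-\Psi(x)]. \tag{4}$$

*For every $x\ge0$, the left-hand side is at most $4(\kappa/\beta)[1-\Psi(x)]$.*

Taking $\beta=1$ shows that

$$\bar p_k^{(m)}=\min\big\{1,\ 4\kappa\,[1-\Psi(\zeta_k^2-\log(k/m))]\big\} \tag{5}$$

satisfies $\mathsf P(\exists k\ge m:\bar p_k^{(m)}\le\alpha)\le\alpha$ for all $m$ and $\alpha$. If $\zeta_k(\theta)$ is the score for testing a parameter value $\theta$, then

$$\big\{\theta:\ \zeta_k(\theta)^2<\Psi^{-1}\big(1-\alpha/(4\kappa)\big)+\log(k/m)\big\},\qquad k\ge m,$$

is a $(1-\alpha)$-confidence sequence. It consists of the usual equal-tailed exact confidence sets at adjusted levels.

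In practice (4) gives smaller thresholds. At level $0.05$ with $\beta=1$, it permits $x=10.1$ when $\kappa=1$ and $x=11.5$ when $\kappa=2$. The asymptotic Gaussian threshold is $7.81$. On the $z$-scale, the boundaries are therefore wider by at most 14% and 22%, respectively.

### 3.3 The Robbins–Siegmund tail is the worst case

Without conditioning, the factor $e^\gamma$ disappears at small levels.

**Theorem 3.3 (Exact worst case).** *Let $U_k$ be constant. With the first supremum taken over all laws of $t(\xi_1)$,*

$$\lim_{x\to\infty}\ \sup_{\mathsf P}\ \sup_{m\ge1}\ \frac{\mathsf P\big(\exists k\ge m:\ \zeta_k^2-\log(k/m)\ge x\big)}{1-\Psi(x)}=1 .$$

To first order, then, no combination of skewness, discreteness and heavy tails makes optional stopping more dangerous than it is for Gaussian data. The additional ingredient in the proof is a counting argument. It shows that over short stretches of time, $1/p_k$ nearly obeys Ville's inequality.

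Permutation tests can behave differently. When strata are sparse, information arrives in pairs and grows like $k^2$.

**Proposition 3.4 (The index 2 is attained).** *There are stratified permutation tests and null distributions $\mathsf P_m$ such that, for every $x>0$,*

$$\liminf_{m\to\infty}\mathsf P_m\big(\exists k\ge m:\ \zeta_k^2-2\log(k/m)\ge x\big)\ge1-\Psi(x).$$

Thus, for both $\kappa=1$ and $\kappa=2$, the bound (4) with $\beta=\kappa$ is within a factor $e^\gamma+o(1)$ of optimal as $x\to\infty$. Since $e^\gamma/2<1$, the calculation in Appendix A.4 also shows that Theorem 3.1 with $\kappa=1$ is false for stratified permutation tests.

### 3.4 On the hardness of monitoring other exact tests

One might hope that Assumption 1 could be dropped, or that the sum could be replaced by the norm of a vector sum. Neither is possible.

**Theorem 3.5 (Two obstructions).** *Fix $\alpha\in(0,1)$.*

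1. *For every $M$ and $\varepsilon>0$, some additive conditional test satisfies*
$$\mathsf P(\exists k\le M:\ p_k\le\alpha)\ge1-(1-\alpha)^M-\varepsilon .$$
2. *For every integer $n\ge\alpha^{-1/2}$, there is a distribution on $\mathbb R^2$ for which the exact upper-tail $p$-values of $\|\xi_1+\dots+\xi_k\|_2$ satisfy*
$$\mathsf P(\exists k\in[n,2n]:\ p_k\le\alpha)\ge\sqrt\alpha/16 .$$

In the first example, every look is as costly as an independent experiment. In the second, an analogue of Theorem 3.1 would have given $O(\alpha\log(1/\alpha))$.

## 4 Illustration: sequential conditional independence testing

Consider testing $X\perp\!\!\!\perp Y\mid Z$ from i.i.d. triplets. Some restriction on the distribution is unavoidable, both for fixed samples (Shah and Peters, 2020) and sequentially (Waudby-Smith, Kennedy and Ramdas, 2023). Finite-sample sequential tests are available under the Model-X assumption that the law of $X\mid Z$ is known (Grünwald, Henzi and Lardy, 2024), and for stratified count data (Turner and Grünwald, 2023). These use purpose-built e-values. Here we show that the batch permutation test can be used directly.

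Let $S=s(Z)$ be a known countably valued function such that $X\perp\!\!\!\perp Z\mid S$. This is no restriction if $Z$ is discrete. It also covers experiments that assign treatments independently with unknown stratum-specific probabilities.

Fix a measurable $f$ and put $T_k=\sum_{i\le k}f(X_i,Y_i,Z_i)$. Compute $\zeta_k$ by permuting the $X_i$ within levels of $S$, and define $\bar p_k^{(m)}$ by (5) with $\kappa=2$.

**Theorem 4.1 (Anytime validity of the stratified permutation test).**

1. *If $X\perp\!\!\!\perp Y\mid Z$, then $\mathsf P(\exists k\ge m:\bar p_k^{(m)}\le\alpha)\le\alpha$ for all $m\ge1$ and $\alpha\in(0,1)$.*
2. *Given $(Y,Z)$, let $X'$ be drawn from the law of $X\mid S$. If $f$ is bounded and $\mathbb Ef(X,Y,Z)\ne\mathbb Ef(X',Y,Z)$, then $\bar p_k^{(m)}\to0$ almost surely.*

The null hypothesis leaves two distributions unspecified in each of possibly infinitely many strata, and the correction depends on none of them. Under Model-X, Case 2 of Proposition 2.2 with $v(x,y,z)=(y,z)$ gives the same validity statement for the conditional randomization test, with arbitrary $Z$ and $\kappa=1$.

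## 5 Summary & discussion

The Robbins–Siegmund distribution was introduced as a large-sample limit. We have shown that it also controls exact $p$-values at every sample size, uniformly over all null distributions, for the standard ways of calibrating an additive statistic. For unconditional sums its tail is the exact worst case.

Several questions remain. We have not determined whether $e^\gamma$ can be replaced by $1+o(1)$ for sign-flipping and permutation tests. Our proofs do not cover scores that are refitted as data arrive, including ranks. They also require exact $p$-values or upper bounds on them, so Monte Carlo error must be accounted for separately. Finally, Theorem 3.5 shows that an extension to multivariate or kernel statistics would need further structure.

## A Proofs of the main results

### A.1 Proof of Proposition 2.2

Condition (3) is immediate in every case. Case 1 of Assumption 1 follows from independence.

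In Case 2, condition on the ordered values $v(\xi_1),\dots,v(\xi_k)$. The observations remain independent. With $g_i=\mathbb E[g(\xi_i)\mid v(\xi_i)]$, the conditional expectation of $\prod_i g(\xi_i)$ is

$$\prod_i g_i\le\Big(\frac1k\sum_i g_i\Big)^k .$$

The average is $U_k$-measurable and equals $\mathbb E[g(\xi_k)\mid U_k]$.

For the remaining cases we use two inequalities of Carlen, Lieb and Loss (2006, Theorem 1.1; 2004, Theorem 1). If $(\omega_1,\dots,\omega_n)$ is a uniform permutation of $\{1,\dots,n\}$, or a uniform point of a centered sphere in $\mathbb R^n$ with $n\ge2$, then for nonnegative measurable $f_i$,

$$\mathbb E\prod_if_i(\omega_i)\le\prod_i\big(\mathbb Ef_i(\omega_i)^2\big)^{1/2}. \tag{6}$$

Case 4 follows by taking $f_i=\sqrt g$.

In Case 3, condition on $U_k$ and the ordered pairs $(Y_i,S_i)_{i\le k}$. The $X_i$ are then permuted uniformly within each stratum, independently across strata. Let $g_i$ be the conditional mean of $g(\xi_i)$. Applying (6) in each stratum bounds the conditional mean of $\prod_i\sqrt{g(\xi_i)}$ by

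$$\prod_i\sqrt{g_i}\le\Big(\frac1k\sum_ig_i\Big)^{k/2}.$$

Again the average is $U_k$-measurable and equals $\mathbb E[g(\xi_k)\mid U_k]$. ∎

### A.2 Proofs of Lemmas 2.3 and 2.4

Future observations are independent of past ones. Hence the law of $(\xi_1,\dots,\xi_k)$ given $\mathcal G_k$ is its law $\mu$ given $U_k$. This law is exchangeable because $U_k$ is symmetric.

*Proof of Lemma 2.3.* The set $\{s:G_k(s)\le\alpha\}$ is upper and has conditional probability at most $\alpha$, which gives part 1. For part 2, note that $T_k=T_{k-1}+t(\xi_k)$ and that $U_k$ is a function of $(U_{k-1},\xi_k)$. For part 3, fix $(U_k,\xi_{k+1},\dots)$. Each event then says that $T_k$ lies in an upper set, and any two upper sets are nested. ∎

*Proof of Lemma 2.4.* The equality follows from $\mathbb E[R'\mid\mathcal G_k]=R$. For the inequality, fix $(U_k,\xi_{k+1},\dots)$ and assume $R>0$, since otherwise $R'=0$.

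The event $B$ is symmetric in the first $k$ observations, so $\nu=\mu(\cdot\mid B)$ is exchangeable. We have $R'=R\,g(\xi_k)$, where $g\le1/R$ is the density of a one-coordinate marginal of $\nu$ with respect to that of $\mu$. By Jensen's inequality and Assumption 1,

$$\frac k\kappa\int g(x_k)\log g(x_k)\,d\mu=\int\log\prod_ig(x_i)^{1/\kappa}\,d\nu\le\log\Big(\frac1R\int\prod_ig(x_i)^{1/\kappa}\,d\mu\Big)\le\log\frac1R .$$

Multiplying by $\kappa R/k$ completes the proof. ∎

### A.3 Proof of Theorem 3.1

By monotone convergence we may take $M<\infty$. Let $B_k=\bigcup_{j=k}^M\{p_j\le\alpha_j\}$, and put

$$R_k=\mathsf P(B_k\mid\mathcal G_k),\qquad R_k'=\mathsf P(B_k\mid\mathcal G_{k-1}).$$

Fix $k$ with $m<k\le M$.

**Step I: Reflection.** By Lemma 2.3, $B_k$ is increasing at time $k$, and $R_{k-1}$ is the maximum of $R_k'$ and a quantity no larger than $\alpha_{k-1}$. Since $V_{\alpha_{k-1}}$ is constant on $[0,\alpha_{k-1}]$, Lemma 2.5(2) gives

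$$V_{\alpha_{k-1}}(R_{k-1})=V_{\alpha_{k-1}}(R_k')\le V_{\alpha_k}(R_k')+e^\gamma(\alpha_{k-1}-\alpha_k).$$

**Step II: The martingale step.** On $\{R_k>0\}$, Lemmas 2.5(3) and 2.4 give

$$\mathbb E[V_{\alpha_k}(R_k')\mid\mathcal G_k]-V_{\alpha_k}(R_k)\le\frac{e^\gamma\kappa}{k}\min\{R_k,\alpha_k\}\log\frac1{R_k}\le\frac{e^\gamma\kappa}{k}h(\alpha_k).$$

The last inequality uses that $h$ increases on $[0,1/e]$. On $\{R_k=0\}$ the left-hand side is zero.

**Step III: Summation.** Since $R_M\le\alpha_M$, we have $V_{\alpha_M}(R_M)=e^\gamma\alpha_M$. Therefore

$$\mathsf P(B_m)=\mathbb ER_m\le\mathbb EV_{\alpha_m}(R_m)\le e^\gamma\alpha_M+e^\gamma(\alpha_m-\alpha_M)+e^\gamma\kappa\sum_{k=m+1}^M\frac{h(\alpha_k)}k .\qquad∎$$

### A.4 Proof of Theorem 3.2

Put $a(v)=1-\Phi(\sqrt v)$. Apply Theorem 3.1 to $t$ and to $-t$ with $\alpha_k=a(x+\beta\log(k/m))$. The summands decrease in $k$, so comparison with an integral bounds the probability in (4) by

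$$e^\gamma\Big(2a(x)+\frac\kappa\beta\int_x^\infty2h(a(v))\,dv\Big).$$

We have $2a(x)=\int_x^\infty\psi(v)v^{-1}\,dv$. For $v\ge1$, Mills' inequality gives $a(v)\le\phi(\sqrt v)/\sqrt v<1/e$, and so

$$2h(a(v))\le\psi(v)\Big(1+\frac{\log(2\pi v)}v\Big).$$

Since $\kappa/\beta\ge1$ and $\log(2\pi ev)/v$ decreases on $[1,\infty)$, (4) follows.

For $x\ge4$ we have $e^\gamma(1+\log(2\pi ex)/x)<3.7$. For $x\le4$ we have $1-\Psi(x)>0.26$, so the bound with constant 4 exceeds one. ∎

### A.5 Proof of Theorem 3.3

The limit inferior is at least 1 by (2), applied to Gaussian data. For the upper bound we first study a constant level $\alpha\to0$. Put $L=\log(1/\alpha)$ and write $\{p_k\le\alpha\}=\{T_k\in I_k\}$, where $I_k$ is a deterministic upper set.

A *window of length $s$* consists of a law $\mathsf P$ and integers $1\le n\le N$ with $L\log(N/n)\le s$. For such a window let

$$C=\bigcup_{k=n}^N\{T_k\in I_k\},\qquad H=\frac{\mathsf P(C\mid\mathcal G_n)}\alpha=\max_{n\le k\le N}\frac{\mathsf P(T_k\in I_k\mid\mathcal G_n)}\alpha .$$

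The last equality is Lemma 2.3. Taking the supremum over all windows of length $s$, define

$$c(s)=\limsup_{\alpha\to0}\ \sup\ \frac{\mathsf P(C)}\alpha,\qquad\lambda=\inf_{s>0}\frac{c(s)}s .$$

Theorem 3.1 gives $c(s)\le e^\gamma(1+s)$. The number $\lambda$ is a worst-case analogue of the constant of Pickands (1969), and our main task is to prove that $\lambda\le1$.

Assume $L\ge\max\{s,1\}$. If $N=n$, then $H\le1$ and the bounds (9) and (11) below are trivial. In proving them we may therefore assume $N>n$. This forces $n\ge L/(2s)$ and $N-n\le2ns/L$.

**Step I: Reduction to a bounded number of looks.** Fix $\eta\in(0,1/2]$ and set

$$b=\lceil\eta^4n/L\rceil,\qquad n_j=n+jb,\qquad K=\lceil(N-n)/b\rceil\le2s\eta^{-4}+1 .$$

Take $k\le N$ with $n_{j-1}<k\le n_j$. Let $D=T_{n_j}-T_k$, a sum of $q\le\eta^4n/L$ terms. Choose $u_k$ with $\mathsf P(D\le u_k)\ge\eta$ and $\mathsf P(D\ge u_k)\ge1-\eta$. We claim that

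$$\alpha':=\mathsf P(T_{n_j}\in I_k+u_k)\le\frac\alpha{1-\eta}. \tag{7}$$

We may assume $q\ge1$ and $\alpha'>\alpha$. Let $\nu$ be the law of the first $n_j$ summands conditioned on the event in (7). It is exchangeable, and its relative entropy with respect to the product law is $\log(1/\alpha')\le L$.

Relative entropy with respect to a product law is superadditive over disjoint blocks. So the marginal of the last $q$ summands has relative entropy at most $L/\lfloor n_j/q\rfloor\le2\eta^4$. Pinsker's inequality gives

$$\mathsf P(D\le u_k)-\nu(D\le u_k)\le\eta^2 .$$

On the other hand, $T_{n_j}\in I_k+u_k$ and $D\le u_k$ imply $T_k\in I_k$. By independence, $\nu(D\le u_k)\le(\alpha/\alpha')\mathsf P(D\le u_k)$. Hence $\eta(1-\alpha/\alpha')\le\eta^2$, which is (7).

Let $J_j$ be the union of the sets $I_k+u_k$ over $k\le N$ in $(n_{j-1},n_j]$, and put $A_j=\{T_{n_j}\in J_j\}$. Upper sets are nested, so $\mathsf P(A_j)\le\alpha/(1-\eta)$.

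Now fix $y\in(1,1/\alpha)$. Let $I$ be the smallest upper set with $\mathsf P(T_n\in I)\ge y\alpha$; it is an open or closed half-line. Let $\tau$ be the first $j\in\{1,\dots,K\}$ such that

$$I+(T_{n_j}-T_n)\subseteq J_j,$$

with $\tau=\infty$ if there is none.

If $H\ge y$, there is a first $k\in(n,N]$ with $I+(T_k-T_n)\subseteq I_k$. Given the observations up to that time, the increment to the next grid point is at least $u_k$ with probability at least $1-\eta$. In that case $\tau\le K$. Thus

$$\mathsf P(H\ge y)\le\frac{\mathsf P(\tau\le K)}{1-\eta}. \tag{8}$$

**Step II: A Ville inequality by counting.** Let $\ell=\lfloor n/b\rfloor$. Since $b/n\le(1+2s)/L$, we have $\ell\to\infty$ uniformly as $\alpha\to0$, and we may assume $\ell\ge K$.

Let $Y_1,\dots,Y_\ell$ be the sums over $\ell$ disjoint blocks of size $b$ among the first $n$ summands, and put $Y_{\ell+j}=T_{n_j}-T_{n_{j-1}}$. These variables are i.i.d. Write

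$$\{\tau=j\}=\{(Y_{\ell+1},\dots,Y_{\ell+j})\in E_j\},$$

where the Borel sets $E_j\times\mathbb R^{K-j}$, $1\le j\le K$, are disjoint.

Fix $j$. Let $F$ be the fraction of ordered $j$-tuples of distinct indices in $\{1,\dots,\ell+j\}$ whose $Y$-values form a point of $E_j$. Let $F_0$ be the same fraction for $\{1,\dots,\ell\}$. A random tuple contains an index above $\ell$ with probability at most $j^2/\ell$, so $F\le F_0+j^2/\ell$.

Both $A_j$ and $F$ are symmetric in $Y_1,\dots,Y_{\ell+j}$. Averaging over permutations, with $0/0=0$, gives

$$\mathbb E\Big[\frac{\mathbf 1_{A_j}\mathbf 1\{\tau=j\}}F\Big]=\mathsf P(A_j\cap\{F>0\})\le\frac\alpha{1-\eta}.$$

Let $B=\{T_n\in I\}$. Then $B\cap\{\tau=j\}\subseteq A_j$, and $\tau$ is independent of $(\mathbf 1_B,F_0)$. By Jensen's inequality, the expectation above is at least

$$\mathsf P(\tau=j)\,\mathbb E\Big[\frac{\mathbf 1_B}{F_0+j^2/\ell}\Big]\ge\frac{\mathsf P(\tau=j)\,y\alpha}{\mathbb E[F_0\mid B]+j^2/\ell}.$$

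Since $B$ is symmetric in $Y_1,\dots,Y_\ell$, we have $\mathbb E[F_0\mid B]=\mathsf P((Y_1,\dots,Y_j)\in E_j\mid B)$. By disjointness these probabilities sum to at most 1 over $j$. Combining with (8),

$$\mathsf P(H\ge y)\le\frac{1+K^3/\ell}{(1-\eta)^2\,y}.$$

Recall that $H\le1/\alpha$ and that $\eta$ is arbitrary. It follows that for every $\theta>1$ and all sufficiently small $\alpha$, every window of length $s$ satisfies

$$\mathsf P(H>y)\le\theta/y\qquad\text{for all }y\ge1. \tag{9}$$

Put $\Lambda(z)=z\max\{\log z,0\}$ and $Q(y)=\int_1^y\mathsf P(H>z)\,dz$. By (9), $Q(y)\le\theta\log y$. Therefore

$$\mathbb E\Lambda(H)=\int_1^\infty(1+\log y)\,dQ(y)\ge\frac1\theta\int_1^\infty Q\,dQ\ge\frac{(\mathbb EH-1)_+^2}{2\theta}. \tag{10}$$

**Step III: An upper bound on the entropy.** Let $A$ be any event increasing at a time $k\ge n$, and put $R_i=\mathsf P(A\mid\mathcal G_i)$. Iterating Lemma 2.4 with $\kappa=1$ gives $\mathbb Eh(R_n)\ge(n/k)\mathbb Eh(R_k)$. Since $r\log(r/\alpha)=Lr-h(r)$, this says that

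$$\mathbb E\Big[R_n\log\frac{R_n}\alpha\Big]\le\Big(1-\frac nk\Big)L\,\mathsf P(A)+\frac nk\,\mathbb E\Big[R_k\log\frac{R_k}\alpha\Big].$$

Using $z\log z\le\Lambda(z)\le z\log z+1$, we obtain

$$\mathbb E\Lambda(R_n/\alpha)\le L\log(k/n)\,\frac{\mathsf P(A)}\alpha+\mathbb E\Lambda(R_k/\alpha)+1. \tag{$*$}$$

First apply $(*)$ to the events $A_j$ of Step I with $\eta=1/2$. These events do not depend on $y$. They satisfy $\mathsf P(A_j\mid\mathcal G_{n_j})=\mathsf P(A_j)\le2\alpha$, and $L\log(n_j/n)\le s+1$. So $H_j:=\mathsf P(A_j\mid\mathcal G_n)/\alpha$ satisfies $\mathbb E\Lambda(H_j)\le2s+5$.

On $\{\tau=j\}$ we have $H_j\ge y$, so (8) gives $\mathsf P(H\ge y)\le2\sum_j\mathsf P(H_j\ge y)$. Integrating against $1+\log y$,

$$\mathbb E\Lambda(H)\le\Gamma(s):=2(32s+1)(2s+5). \tag{11}$$

We now improve this for long windows. Let $s=w\sigma$ with $w$ a positive integer and $\sigma>0$. Cover $[n,N]$ by the subwindows

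$$\{k\in[n,N]:\ (i-1)\sigma\le L\log(k/n)\le i\sigma\},\qquad i=1,\dots,w,$$

discarding empty ones. Let $C_i$ be the crossing event of the $i$th subwindow. By Lemma 2.3, $H=\max_i\mathsf P(C_i\mid\mathcal G_n)/\alpha$.

Apply $(*)$ to $C_i$, with $k$ the first time in that subwindow. The middle term is at most $\Gamma(\sigma)$ by (11). Summing over $i$,

$$\mathbb E\Lambda(H)\le\sum_{i=1}^w\Big(i\sigma\,\frac{\mathsf P(C_i)}\alpha+\Gamma(\sigma)+1\Big). \tag{12}$$

**Step IV: Comparing the two bounds.** Combine (10) and (12), recalling that $\mathbb EH=\mathsf P(C)/\alpha$. Take suprema over windows, let $\alpha\to0$, and then let $\theta\downarrow1$. This yields

$$\tfrac12\big(c(w\sigma)-1\big)_+^2\le\tfrac12w(w+1)\,\sigma c(\sigma)+w\,(\Gamma(\sigma)+1).$$

We have $c(w\sigma)\ge\lambda w\sigma$. Dividing by $w^2\sigma^2/2$ and letting $w\to\infty$ gives $\lambda^2\le c(\sigma)/\sigma$. Taking the infimum over $\sigma$ gives $\lambda^2\le\lambda$, so $\lambda\le1$.

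**Step V: Summing along the boundary.** Fix $\varepsilon>0$ and choose $s$ with $c(s)<(1+\varepsilon)s$. With $a(v)=1-\Phi(\sqrt v)$, define

$$v_0=x,\qquad v_{j+1}=v_j+\frac s{\log(1/a(v_j))},$$

so that $v_j\to\infty$. The integers $k$ with $v_j\le x+\log(k/m)\le v_{j+1}$, if there are any, form a window of length $s$ at level $a(v_j)$. For all large $x$, uniformly in $\mathsf P$ and $m$, it follows that

$$\mathsf P\big(\exists k\ge m:\ p_k\le a(x+\log(k/m))\big)\le(1+\varepsilon)\sum_js\,a(v_j)=(1+\varepsilon)\sum_jh(a(v_j))(v_{j+1}-v_j).$$

As $v\to\infty$ we have $h(a(v))\sim\psi(v)/2$. The steps $v_{j+1}-v_j$ vanish uniformly as $x\to\infty$, and $\psi(v+\delta)\ge e^{-\delta/2}\psi(v)$ for $\delta\ge0$. Hence the last sum is at most $(1+o(1))[1-\Psi(x)]/2$. Adding the same bound for $p_k^-$ and letting $\varepsilon\downarrow0$ completes the proof. ∎

### A.6 Proof of Proposition 3.4

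Under $\mathsf P_m$, let $X$ and $Y$ be fair signs and let $S$ be uniform on $D=\lceil m^{7/4}\rceil$ strata, all independent. Take $t=XY$ and fix an integer $K>1$. The probability that three of the first $Km$ observations share a stratum is at most $(Km)^3/D^2\to0$. We work outside this event.

Call a stratum *active* if it has two observations that differ in both $X$ and $Y$. An inactive stratum contributes a $U_k$-measurable amount to $T_k$. An active stratum contributes $\pm2$. Given the strata and the patterns of agreement, these signs are independent and fair. Thus $\zeta_k$ is the two-sided normal score of a simple random walk after $N_k$ steps, where $N_k$ is the number of active strata.

The count $N_k$ coincides with a sum of $\binom k2$ pairwise independent indicators, each of mean $1/(4D)$. Since $m^2/D\to\infty$, Chebyshev's inequality and monotonicity give $8DN_k/k^2\to1$ in probability, uniformly over $m\le k\le Km$.

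By Donsker's theorem and the de Moivre–Laplace theorem, $(\zeta_{\lfloor mu\rfloor})_{1\le u\le K}$ converges weakly to $(|W(u^2)|/u)_{1\le u\le K}$. The limit inferior in the proposition is therefore at least

$$\mathsf P\Big(\sup_{1\le u\le K^2}\{W(u)^2/u-\log u\}>x\Big).$$

Let $K\to\infty$ and use (2). ∎

### A.7 Proof of Theorem 3.5

*Part 1.* Choose $\pi_k$ with $\pi_k^k/(\pi_k^k+(1-\pi_k)^k)=\alpha$. Let $\xi$ consist of independent bits $B^{kj}\sim\mathrm{Bernoulli}(\pi_k)$, for $1\le k\le M$ and $1\le j\le J$. Let $S_n^{kj}$ be the sum of these bits over the first $n$ observations, and put

$$U_n=(S_n^{kj}\bmod k)_{k,j},\qquad T_n=\sum_{k,j}(M+1)^{kJ+j}S_n^{kj}.$$

This is an additive conditional test. For $n\le M$, the statistic $T_n$ orders the arrays $(S_n^{kj})$ lexicographically.

At time $k$, the statistic $U_k$ determines every $S_k^{k'j}$ with $k'>k$. It also determines $S_k^{kj}$ unless that sum is $0$ or $k$. Let $j^*$ be the largest $j$ with $S_k^{kj}\in\{0,k\}$, if there is one.

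Given $U_k$, the event $S_k^{kj^*}=k$ has probability $\alpha$. On this event $p_k\le\alpha$, since all more significant entries are determined. These events are independent across $k$, because they involve different bits. Each has probability tending to $\alpha$ as $J\to\infty$, which proves the claim.

*Part 2.* Put $K=\lfloor\alpha^{-1/2}\rfloor$, $q=\alpha/(4n)$, and $t_j=n+j\le2n$ for $1\le j\le K$. Let $\xi=(1,0)+D$. The jump $D$ equals $\big(t_j,(8n^2-2t_j^2)^{1/2}\big)$ with probability $q$ for each $j$, and is zero otherwise.

If no jump has occurred by time $k$, the squared norm of the sum is $k^2$. If exactly one has occurred, of type $j$, the squared norm is

$$2k^2+8n^2-(k-t_j)^2 .$$

At $k=t_j$, this value can be matched or exceeded only by a sample with a jump of type $j$ or with at least two jumps. Its $p$-value is thus at most $2nq+(2nKq)^2/2\le\alpha$.

Consequently, a crossing occurs whenever the first $2n$ observations contain exactly one jump and it lies among the first $n$. This has probability

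$$nKq(1-Kq)^{2n-1}\ge\frac{K\alpha}4\Big(1-\frac{K\alpha}2\Big)\ge\frac{\sqrt\alpha}{16}.\qquad∎$$

### A.8 Proof of Theorem 4.1

Under the null, $X\perp\!\!\!\perp Y\mid Z$ and $X\perp\!\!\!\perp Z\mid S$ imply $X\perp\!\!\!\perp(Y,Z)\mid S$. Part 1 follows from Theorem 3.2 and Case 3 of Proposition 2.2, with $(Y,Z)$ in place of $Y$.

For part 2, assume $|f|\le1$, and let $n_s$ be the size of stratum $s$ at time $k$. The permutation mean of $T_k/k$ is

$$\sum_{s:\,n_s>0}\frac{n_s}k\cdot\frac1{n_s^2}\sum_{i,j\le k:\ S_i=S_j=s}f(X_i,Y_j,Z_j).$$

It converges almost surely to $\mathbb Ef(X',Y,Z)$. This follows from the strong law for bounded V-statistics in each stratum, together with $\sum_s|n_s/k-\mathsf P(S=s)|\to0$. Meanwhile $T_k/k\to\mathbb Ef(X,Y,Z)$.

For an $n\times n$ array with $n\ge2$, the variance of the sum along a uniform permutation is $(n-1)^{-1}$ times the sum of squares of the doubly centered entries (Hoeffding, 1951). For entries bounded by 1, this is at most $n^2/(n-1)\le2n$. The permutation variance of $T_k$ is therefore at most $2k$.

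Chebyshev's inequality now gives $\min\{p_k,p_k^-\}=O(1/k)$ almost surely. Hence $\zeta_k^2\ge(2-o(1))\log k$, so $\zeta_k^2-\log(k/m)\to\infty$ and $\bar p_k^{(m)}\to0$. ∎

## B Auxiliary lemma: construction of the potential

*Proof of Lemma 2.5.* For $y\ge0$ define

$$\rho(y)=\exp\int_0^y\frac{1-e^{-u}}u\,du .$$

This is an increasing bijection from $[0,\infty)$ onto $[1,\infty)$. For $y>0$, the standard identity for the exponential integral $E_1(y)=\int_y^\infty e^{-u}u^{-1}\,du$ gives $\rho(y)=y\,e^{\gamma+E_1(y)}$. Set

$$V(r)=1\quad(0\le r\le1),\qquad V(\rho(y))=y+e^{-y},\qquad V_\alpha(r)=e^\gamma\alpha\,V(r/\alpha).$$

Differentiating at $r=\rho(y)>1$, we find

$$rV'(r)=y,\qquad V(r)-rV'(r)=e^{-y},\qquad r^2V''(r)=\frac y{e^y-1}. \tag{13}$$

In particular $V$ is continuously differentiable, and $r^2V''(r)$ is decreasing and less than 1 on $(1,\infty)$.

*Part 1.* We have $V'(\rho(y))=e^{-\gamma-E_1(y)}\le e^{-\gamma}$, so $e^\gamma V(r)-r$ is nonincreasing. Its value at $\rho(y)$ is $e^\gamma(y+e^{-y}-ye^{E_1(y)})$, which tends to 0 as $y\to\infty$. Hence $e^\gamma V(r)\ge r$.

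*Part 2.* By (13), $\partial_\alpha V_\alpha(r)=e^\gamma[V(z)-zV'(z)]\le e^\gamma$, where $z=r/\alpha$.

*Part 3.* By scaling, it suffices to show that

$$g(s):=V(r)+V'(r)(s-r)+\frac{d(s,r)}{\max\{r,1\}}-V(s)\ge0\qquad\text{for all }s\ge0 .$$

Note that $g(r)=g'(r)=0$. If $r\le1$, then $g''(s)=1/s-V''(s)\ge0$ for $s\notin\{0,1\}$. So $g$ is convex and hence nonnegative.

Now let $r=\rho(y)>1$. For $s\le1$, substituting (13) gives

$$g(s)=d(s/r,\,e^{-y})\ge0 .$$

For $s>1$, the function $s^2g''(s)=s/r-s^2V''(s)$ is increasing and is positive at $s=r$. So there is $s_0\in[1,r)$ such that $g$ is concave on $[1,s_0]$ and convex on $[s_0,\infty)$. On the second interval $g\ge0$, because $g(r)=g'(r)=0$. On the first interval $g\ge0$ by concavity, because it is nonnegative at both endpoints. ∎
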